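\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\XXX}{\mathcal{X}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremPS}{Theorem PS}
\newtheorem*{theoremBM}{Theorem BM}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Lacunary sequences with slowly varying ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peres and Schlag proved that a sequence whose consecutive ratios are at least $1+\eps$ has a dilate staying at distance $c\eps/|\log\eps|$ from the integers. They left open whether the logarithm is needed. We remove it for the tail of every sequence whose ratios converge or, more generally, vary slowly, and we show that the resulting order $\eps$ is best possible in this class. The points to be avoided may move arbitrarily from term to term. As applications, we colour the distance graphs of these tails with $O(1/\eps)$ colours, and we remove the logarithm from a theorem of Bugeaud and Moshchevitin on powers of numbers close to $1$, for all large exponents.
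\end{abstract}

\section{Introduction}

\subsection{Lacunary sequences modulo one}

A sequence $(t_k)$ of positive real numbers is called \textit{$\eps$-lacunary} if $t_{k+1}/t_k\ge1+\eps$ for all $k$. For almost every $\xi$ the dilated sequence $(\xi t_k)$ is uniformly distributed modulo one. Nevertheless there are always numbers $\xi$ for which $\|\xi t_k\|$, the distance from $\xi t_k$ to the nearest integer, is bounded away from zero. This goes back to Khintchine~\cite{Kh}. It was found again by Pollington~\cite{Po} and de Mathan~\cite{dM} in answer to a question of Erd\H os~\cite{Er}.

The size of the bound matters for a second question of Erd\H os. Given a sequence of positive integers, its \textit{distance graph} joins two integers whenever their difference is a term of the sequence. Katznelson~\cite{Ka} observed that if $\|\xi t_k\|>\delta$ for all $k$, then cutting the circle into $\lceil1/\delta\rceil$ equal arcs and colouring $x$ by the arc containing $\xi x$ gives a proper colouring. He obtained $\delta\gg\eps^2/|\log\eps|$. Akhunzhanov \& Moshchevitin~\cite{AM} and Dubickas~\cite{Du} obtained $\delta\gg\eps^2$. The best bound in the literature is due to Peres \& Schlag~\cite{PS}.

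\begin{theoremPS}
There is an absolute constant $c>0$ such that for every $\eps$-lacunary sequence of integers, $0<\eps<1/4$, some $\xi$ satisfies $\inf_k\|\xi t_k\|>c\eps/|\log\eps|$.
\end{theoremPS}

The power of $\eps$ cannot be improved, and the remaining question is whether the logarithm belongs there. The method of~\cite{PS} has been applied widely (see~\cite{Mo1,Mo2}), but we know of no better published bound even when $t_{k+1}/t_k$ tends to a limit. In this paper we determine the correct order for such sequences. In fact, we only need the ratios to \textit{vary slowly}, by which we mean that
\begin{equation}\label{slow}
\lim_{k\to\infty}\frac{t_{k-1}t_{k+1}}{t_k^2}=1.
\end{equation}

\begin{theorem}\label{main}
For every $s<1$ there is a constant $c=c(s)>0$ with the following property. Let $0<\eps\le1$, let $(t_k)$ be a sequence of positive real numbers satisfying \eqref{slow} and $\liminf t_{k+1}/t_k\ge1+\eps$, and let $(\gamma_k)$ be any real sequence. Then the set
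$$
\Big\{\xi\in\RR:\ \liminf_{k\to\infty}\|\xi t_k-\gamma_k\|\ge c\eps\Big\}
$$
meets every non-empty open interval in a set of Hausdorff dimension at least $s$.
\end{theorem}

This is sharp, already for integer sequences with convergent ratios and with $\gamma_k=0$.

\begin{theorem}\label{sharp}
For every $0<\eps\le1$ there is a sequence of positive integers with $t_{k+1}/t_k\to1+\eps$ such that $\liminf_k\|\xi t_k\|\le4\eps$ for all real $\xi$.
\end{theorem}

Katznelson's colouring turns Theorem~\ref{main} into the following statement.

\begin{corollary}
Let $(t_k)$ be a sequence of integers as in Theorem~\ref{main}. After finitely many terms are deleted, its distance graph has chromatic number at most $C/\eps$, where $C$ is an absolute constant.
\end{corollary}

Condition \eqref{slow} holds for positive linear recurrences with a dominant root, for the greedy sequences $t_{k+1}=\lceil(1+\eps)t_k\rceil$, and for every perturbation $t_k=\theta^k+o(\theta^k)$ of a geometric progression. Under a quantitative form of \eqref{slow} no terms need be deleted; see Theorem~\ref{uniform}. We do not settle the question of Peres and Schlag for arbitrary lacunary sequences.

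\subsection{Powers of real numbers}

The same logarithm appears in a non-linear problem. Improving on work of Vijayaraghavan, Bugeaud \& Moshchevitin~\cite{BM} proved the following result, together with a version for moving targets.

\begin{theoremBM}
There are arbitrarily small $\eps>0$ such that $\|(1+\eps)^k\|>2^{-17}\eps/|\log\eps|$ for all $k\ge1$.
\end{theoremBM}

Our construction is local, and so it applies here too.

\begin{theorem}\label{powers}
For every $s<1$ there is $c=c(s)>0$ such that, for all $0<\eps\le1$ and every real sequence $(\gamma_k)$, the set of $\xi$ with
$$
\liminf_{k\to\infty}\|\xi^k-\gamma_k\|\ge c\eps
$$
meets every non-empty open subinterval of $[1+\eps,\infty)$ in a set of Hausdorff dimension at least $s$.
\end{theorem}

Unlike Theorem BM, this says nothing about the first few powers.

\subsection{The idea of the construction}

Each term $t_k$ forbids an arithmetic progression of short intervals. About $M=1/\eps$ terms forbid intervals of a given order of length, and we think of these terms as one level of a Cantor construction. For the bound $c\eps$, each level removes a proportion of order $c$. However, this proportion is only guaranteed in intervals that are about $M$ times longer than the forbidden ones. The method of~\cite{PS} therefore has to pay for $\log M$ levels at once.

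If the progressions of one level were shifted independently at random, they would look locally like a Poisson process of small intensity. Such a process can be avoided at a cost that does not depend on $M$. We cannot choose the shifts, but they are governed by much earlier digits of $\xi$. By \eqref{slow}, each level is close to a geometric progression, and this has few linear relations (Section~\ref{sec_level}). As a result the earlier digits can be steered away from the shifts at which many progressions conspire (Section~\ref{sec_exc}). For all other shifts, we split the level into layers of geometrically decreasing intensity, each behaving like a Poisson process (Section~\ref{sec_reg}). The costs of the layers then form a convergent series. The theorems above are deduced in Section~\ref{sec_app}.

\section{Cantor sets with two kinds of removal}\label{sec_cantor}

Throughout, $b$ is a fixed and sufficiently large even integer. In particular
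$$
\beta:=\frac{\log4}{\log b}\le10^{-6}.
$$
The constant $c_0>0$ is small in terms of $b$, and the integer $M$ is large in terms of both. Implied constants may depend on $b$ and $c_0$ unless they are said to be absolute.

\subsection{The construction}

We work with closed $b$-adic intervals $I=[ib^h,(i+1)b^h]$, where $i,h\in\ZZ$. We write $x_I$ for the left endpoint of $I$. The $b$ subintervals of length $|I|/b$ are its \textit{children}. The \textit{weight} in $I$ of a family $\AAA$ of proper $b$-adic subintervals is
$$
\sum_{J\in\AAA}(|J|/|I|)^{1-\beta}.
$$

Next, let $G$ be a non-negative function on the $b$-adic intervals of some fixed length. For $I$ of that length put $U_I(G)=G(I)$. For longer $I$, let $U_I(G)$ be the largest possible average of $U_{I'}(G)$ over $b/2$ distinct children $I'$ of $I$. We call $U_I(G)$ the \textit{upper mean} of $G$. It is monotone and subadditive in $G$. The upper mean of a family of intervals is that of its indicator function.

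\begin{lemma}\label{lem_cantor}
Let $I_0$ be a $b$-adic interval and let $D\ge1$ be an integer. Suppose that to each $b$-adic $I\subseteq I_0$ are attached
\begin{itemize}
\item a family $\AAA(I)$ of weight at most $1/4$ in $I$;
\item a family $\XXX(I)$ of $b$-adic subintervals of length $b^{-D}|I|$ with $U_I(\XXX(I))\le1/(10D)$.
\end{itemize}
Then there is a chain $I_0\supset I_1\supset\cdots$, each interval a child of the preceding one, no member of which belongs to any of these families.
\end{lemma}

\proof
Define
$$
\Phi(I)=\sum_{I'\supseteq I}\ \sum_{J\in\AAA(I'),\,J\subseteq I}\Big(\frac{|J|}{|I|}\Big)^{1-\beta},\qquad
\Theta(I)=\sum_{i=0}^{D}\Big(1+\frac1D\Big)^{D-i}U_I\big(\XXX(I^{(i)})\big).
$$
Here $I^{(i)}$ is the ancestor of $I$ of length $b^i|I|$, and only ancestors inside $I_0$ are counted. It suffices to keep $\Phi\le1/2$ and $\Theta\le3/5$ along the chain, since membership of one of the families contributes a term equal to $1$. Both bounds hold at $I_0$.

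Suppose that they hold at $I$. The part of $\Phi$ that a child inherits from $I$ has average $\Phi(I)/4\le1/8$. Hence it is at most $1/4$ for at least $b/2$ children, and these children have $\Phi\le1/2$. By the definition of the upper mean, the average of $\Theta$ over $b/2$ of them is at most $(1+1/D)^{-1}\Theta(I)+3/(10D)\le3/5$. One of them therefore continues the chain.
\endproof

\noindent{\bf Remark.} The families $\AAA(I)$ describe a generalised Cantor set in the sense of Badziahin \& Velani~\cite{BV}. The bound on their weights is a form of the Cantor-winning condition of Badziahin \& Harrap~\cite{BH}. As in those papers, we shall intersect many constructions by adding up what they remove. The potential $\Phi$ is of the kind used in~\cite{ES,FSU}. Upper means are the extremal expectations for semi-random sources of the type introduced by Santha \& Vazirani~\cite{SV}.

\subsection{Upper means of trigonometric polynomials}

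Let $P_y(x)=y/(\pi(x^2+y^2))$ be the Poisson kernel. We have $P_y*P_{y'}=P_{y+y'}$, and
\begin{equation}\label{harnack}
P_y\le\max(y/y',y'/y)\,P_{y'},\qquad P_y(x+x')\le3P_y(x)\quad\text{for }|x'|\le y.
\end{equation}
Let $\Omega$ be the convolution of $P_1$ with $(\sin\pi x/\pi x)^2$, and put $\Omega_y(x)=y^{-1}\Omega(x/y)$. Then $\Omega_y$ is an even probability density, its Fourier transform vanishes outside $(-1/y,1/y)$, and $\Omega_y\asymp P_y$ with absolute constants.

The point of the next lemma is that the loss does not depend on the length of $B$.

\begin{lemma}\label{lem_trig}
Let $1\le k\le M^2$ and let $\Gamma\ge0$ be a trigonometric polynomial on $(\RR/\ZZ)^k$ of degree at most $M^2$ in each variable. Put $G(x)=\Gamma(\omega x+\phi)$, where $\omega\in[-1,1]^k$ and $\phi\in\RR^k$. Let $B=[0,|B|]$ be a $b$-adic interval, and let $Y$ be a power of $b$ with $1\le Y\le\min(|B|,bM^6)$. For intervals $J$ of length $Y$ set $G(J)=G(x_J)$. Then
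$$
U_B(G)\le M^{12+k/1000}\int_\RR G(x)\,\Omega_{|B|}(x)\,dx.
$$
\end{lemma}

\proof
All implied constants in this proof are absolute. Put $u(x,y)=G*P_y(x)$.

Suppose first that $y_1<y_2$ and that no frequency of $G$ has modulus in $(1/y_2,1/y_1)$. Take a Schwartz function $V$ whose Fourier transform equals $1$ on $[-1,1]$, and let $V_y(x)=y^{-1}V(x/y)$. Then $G*\Omega_{y_1}=G*\Omega_{y_1}*V_{y_2}$. Since $G\ge0$ and $|V_{y_2}|\ll P_{y_2}$, we obtain
\begin{equation}\label{gap}
u(x,y_1)\ll u(x,y_1+y_2)\ll u(x,y_2).
\end{equation}
All frequencies of $G$ have modulus at most $M^4$, so in the same way
$$
G(x)\ll u(x,M^{-4})\le M^4Y\,u(x,Y).
$$

Now let $I$ have length $y$. By \eqref{harnack},
\begin{equation}\label{onestep}
\frac1b\sum_{I'\text{ a child of }I}u(x_{I'},y/b)\ll\frac1y\int_Iu(x,y/b)\,dx\ll u(x_I,y+y/b)\ll u(x_I,y).
\end{equation}
Call an integer $h$ \textit{active} if $G$ has a frequency in $[b^{-h-1},b^{-h}]$, and let $R$ be the number of active integers. We bound $U_I(G)$ by a multiple of $u(x_I,|I|)$, passing upwards from length $Y$ to length $|B|$. A step from $b^h$ to $b^{h+1}$ with $h$ active costs an absolute factor, by \eqref{onestep}. A whole stretch of inactive steps costs an absolute factor, by \eqref{gap} and \eqref{harnack}. Hence
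$$
U_B(G)\le C^{R+1}M^{11}u(0,|B|)
$$
with $C$ absolute.

It remains to bound $R$. Let $R'=\lceil7k\log M/\log b\rceil$ and suppose that $R\ge3R'$. Taking every third active integer, we find positive frequencies $\zeta_1,\dots,\zeta_{R'}$ with $\zeta_{i+1}\ge b^2\zeta_i$. The $b^{R'}\ge M^{7k}$ sums $\sum e_i\zeta_i$ with integers $0\le e_i<b$ are then distinct. But each of them equals $j\cdot\omega$ for some $j\in\ZZ^k$ with $|j|_\infty\le R'bM^2$, and there are at most $M^{6k}$ such vectors. So $R<3R'$, and the lemma follows when $b$ is large.
\endproof

\section{A single level}\label{sec_level}

Put $\delta=c_0/M$ and $D=M^{10}$, and let $Y$ be the least power of $b$ with $Y\ge M^6$. The $b$-adic intervals of length $Y$ will be called \textit{windows}, and those of length $1$ \textit{unit intervals}. The following theorem converts one level of forbidden intervals into data for Lemma~\ref{lem_cantor}.

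\begin{theorem}\label{level}
There are numbers $w_1,\dots,w_D\ge0$, depending only on $b$, $c_0$ and $M$, with $\sum w_h\le1/4$ and the following property. Let $1/M\le\log\theta\le2/M$, let
$$
\lambda_n=\lambda_0\theta^n\in[\delta/b^2,\delta]\qquad(0\le n<N),
$$
and let $\gamma_0,\dots,\gamma_{N-1}$ be real. Put $B=[0,b^D]$. Then there exist
\begin{itemize}
\item a family $\XXX$ of windows in $B$ with $U_B(\XXX)\le1/(10D)$;
\item for each $b$-adic $I\subseteq B$ of length $b^h$, $1\le h\le D$, a family $\AAA(I)$ of weight at most $w_h$ in $I$,
\end{itemize}
such that every unit interval of $B$ containing a point $x$ with $\|\lambda_nx-\gamma_n\|\le\lambda_n/4$ for some $n$ lies inside a member of one of these families.
\end{theorem}

The proof occupies this section and the next two. The integers $0\le n<N$ will be called \textit{indices}. Note that $N\le3M\log b$. We fix the parameters
$$
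\eta=10^{-3},\qquad\tau=M^{-10\eta},\qquad H=\tau^{-2},\qquad Q=M^2,\qquad T=\lceil\log^5M\rceil.
$$

\subsection{Linear relations}

We write $h(\alpha)$ for the absolute logarithmic height of an algebraic number. We need a weak form of Dobrowolski's theorem~\cite{Do}.

\begin{theoremD}
If $\alpha\neq0$ is algebraic of degree $d$ and is not a root of unity, then $d\,h(\alpha)\gg(\log2d)^{-3}$, with an absolute implied constant.
\end{theoremD}

Let $\PPP$ be the set of non-zero integer polynomials of degree less than $2N$ whose coefficients have modulus at most $M^3$.

\begin{lemma}\label{lem_rel}
One can split the indices into two parts and assign to them vectors $\vv_n$ in a $\QQ$-vector space, so that each part is a disjoint union of at most $T$ sets with linearly independent vectors, and one of the following holds.
\begin{itemize}
\item[(i)] With $D_0=M^{10}$, we have $|P(\theta)|>e^{-D_0}$ for all $P\in\PPP$.
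\item[(ii)] With $D_0=M^4$, there is a real algebraic $\alpha>1$ such that $|\theta-\alpha|\le e^{-M^8}$, and $|P(\theta)|>e^{-D_0}$ for all $P\in\PPP$ with $P(\alpha)\ne0$. Moreover $P(\alpha)\ne0$ whenever $P=\sum j_nX^n\in\PPP$ is supported on one part and $\sum j_n\vv_n\ne0$.
\end{itemize}
\end{lemma}

\proof
If the inequality in (i) holds, take all the $\vv_n$ linearly independent. Assume that it fails.

A polynomial $P\in\PPP$ with $|P(\theta)|\le e^{-t}$, $t>0$, has a root within $e^{-t/(2N)}$ of $\theta$. So some member of $\PPP$ has a root $\alpha$ with $|\theta-\alpha|\le e^{-M^8}$. Liouville's inequality states that distinct algebraic numbers $\alpha,\alpha'$ of degrees $d,d'$ satisfy
$$
\log|\alpha-\alpha'|\ge-dd'\big(h(\alpha)+h(\alpha')+\log2\big).
$$
Thus distinct roots of members of $\PPP$ are at least $e^{-O(M^2)}$ apart. It follows that $\alpha$ equals its complex conjugate, so that $\alpha>1$. It also follows that every $P\in\PPP$ with $|P(\theta)|\le e^{-M^4}$ vanishes at $\alpha$.

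Let $d$ be the degree of $\alpha$. Cut the indices into consecutive blocks of length $dT$, and put the blocks alternately into the two parts. Take the direct sum of one copy of $\QQ(\alpha)$ for each block, and let $\vv_n$ be $\alpha^n$ in the copy belonging to the block of $n$. Any $d$ consecutive powers of $\alpha$ are linearly independent, so each part is a union of at most $T$ independent sets.

The last assertion follows from Lenstra's gap argument~\cite{Le}. Let $P\in\PPP$ vanish at $\alpha$, and suppose that $P=P_1+X^uP_2$ with $\deg P_1\le u-dT$. Put $\zeta=P_2(\alpha)=-\alpha^{-u}P_1(\alpha)$. At each finite place $v$ we have $|\zeta|_v\le\max(1,|\alpha|_v)^{-dT}$. At the infinite places the same holds with an extra factor $M^5$. If $\zeta\neq0$, the product formula gives $dT\,h(\alpha)\le5\log M$, contrary to Theorem D. Hence $\zeta=0$. When $P$ is supported on one part, this applies at every gap between its blocks, and so $\sum j_n\vv_n=0$.
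\endproof

In case (ii) we cut $B$ into $b$-adic intervals of length $b^{D_0}$ and treat each of them separately. This is enough, because an upper mean over $B$ is at most the largest of the upper means over the pieces. A translation only changes the numbers $\gamma_n$. So in both cases we assume from now on that $B=[0,b^{D_0}]$.

\subsection{Rational ratios}

The intervals forbidden by the index $n$ have \textit{centres} $x_{n,k}=(k+\gamma_n)/\lambda_n$, $k\in\ZZ$. If some power of $\alpha$ is a rational number of small height, then centres of different indices may be close to each other throughout $B$. We separate them by a colouring.

\begin{lemma}\label{lem_col}
There exist a positive integer $\Pi\le2b^2H$, a partition of the indices into even and odd runs, and a colouring of the centres by positive integers $r\ll\log M$, with the following properties.
\begin{itemize}
\item[(a)] For each $n$, the colour of $x_{n,k}$ depends only on $k$ modulo $\Pi$, and at most $2^{2-r}\Pi$ residues have colour $r$.
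\item[(b)] Two centres within distance $3$ of $B$, which belong to distinct indices of one run and are at most $2M^\eta$ apart, have different colours.
\item[(c)] In case (ii), if $n<n'$ lie in distinct runs of the same parity, then $u\alpha^{n'-n}\ne v$ for all positive integers $u,v$ with $v\le2b^2H$.
\end{itemize}
\end{lemma}

\proof
Suppose that we are in case (ii), that $\alpha^{e}=p/q$ in lowest terms with $e\ge1$ minimal, and that $p\le2b^2H$. In all other situations we take $\Pi=1$, use one colour, and make each index an even run by itself.

Let $\ell$ be the largest integer with $p^\ell\le2b^2H$, and put $\Pi=p^\ell$. Cut each residue class of indices modulo $e$ into runs of $\ell$ successive members, the last run possibly shorter. Declare the runs alternately even and odd. An equality $u\alpha^{n'-n}=v$ as in (c) forces $n'-n=je$ with $p^j\le v$. Then $j\le\ell$, which proves (c).

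In a run $\{n_0+ie\}$, replace $\lambda_{n_0+ie}$ by $\lambda_{n_0}(p/q)^i$. Since $|B|=b^{M^4}$ and $|\theta-\alpha|\le e^{-M^8}$, the centres near $B$ move by less than $1$. Define the colour of $x_{n,k}$ as the greatest length of a chain of modified centres that starts from it, belongs to strictly decreasing indices of the run, and has steps of length at most $3M^\eta$. This gives (b).

Let $n=n_0+ie$. Translation by $q^i/\lambda_{n_0}$ preserves the modified centres of each index of the run up to $n$, and it increases $k$ by $p^i$. So the colour depends only on $k$ modulo $\Pi$. If the colour is $r\ge2$, then for some $j$ with $r-1\le j\le i$ we have
$$
\big\|(q/p)^j(k+\gamma_n)-\gamma_{n-je}\big\|\ll\ell M^{\eta-1}.
$$
The left side is then less than $1/(2\Pi)$, which determines $k$ modulo $p^j$. Summing $p^{-j}\le2^{-j}$ over $j\ge r-1$ gives (a).
\endproof

\subsection{Marks}

A \textit{type} consists of one of the two parts from Lemma~\ref{lem_rel}, a parity of runs, a colour $r$, and an offset $o\in\{-1,0,1\}$. There are twelve types for each colour. The indices of a type are those in the given part which lie in runs of the given parity.

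Fix a type. For each of its indices put
$$
\omega_n=\frac{\lambda_n}{\Pi},\qquad z_n(x)=\frac{\lambda_nx-\gamma_n}{\Pi},\qquad
E_n=\bigcup_k\Big(\frac k\Pi+(o-1)\omega_n,\ \frac k\Pi+o\,\omega_n\Big]\subset\RR/\ZZ,
$$
where $k$ runs over the residues of colour $r$. The measure $d_n$ of $E_n$ satisfies
\begin{equation}\label{dn}
d_n\le\min(1,2^{2-r})\,\delta.
\end{equation}
For $a\in\ZZ/Q\ZZ$ define
$$
f_{n,a}(y)=1_{E_n}(a/Q+\omega_ny)\qquad(y=0,1,\dots,Y-1).
$$

Given a window $J$, let the \textit{phase} $a_n$ be a residue with $\|z_n(x_J)-a_n/Q\|\le1/(2Q)$, and write $f_n=f_{n,a_n}$. We identify $y$ with the unit interval $[x_J+y,x_J+y+1]$, and call it a \textit{mark} of $n$ if $f_n(y)=1$. For a set $W$ of indices, and for functions $f,g$ of $y$, put
$$
\nu_W=\sum_{n\in W}f_n,\qquad\langle f,g\rangle=\frac1Y\sum_yf(y)g(y).
$$
Since $1/(2Q)\le\omega_n/4$, the following facts are immediate.
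\begin{itemize}
\item A unit interval containing a point with $\|\lambda_nx-\gamma_n\|\le\lambda_n/4$ is a mark of $n$ for some type.
\item If $y$ is a mark of $n$, then $x_J+y$ is within distance $3$ of a centre $x_{n,k}$ of colour $r$. For a fixed type, each centre gives at most one mark.
\item For a fixed type, distinct marks of $n$ are more than $M$ apart, and $\langle f_n,1\rangle\le2d_n$.
\end{itemize}
To prove Theorem~\ref{level} it therefore suffices to cover all marks of all types.

\section{Exceptional windows}\label{sec_exc}

In this section we define the family $\XXX$. Indices that appear together are always understood to be of the same type.

\subsection{Special phases}

Let $g:\{0,\dots,Y-1\}\to[-1,1]$. A residue $a$ is \textit{special} for $n$ and $g$ if
$$
|\langle f_{n,a}-d_n,g\rangle|>\tau/M.
$$
Let $\kappa_n(g)$ be the proportion of special residues. In a given window, an index is \textit{special} for $g$ if its phase is.

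\begin{lemma}\label{lem_sieve}
For every such $g$ we have $\sum_n\kappa_n(g)\le M^{0.95}$.
\end{lemma}

\proof
Put $H_1=\lfloor M^{1.12}\rfloor$. Selberg's majorant of an arc, of degree $H_1$, has mean exceeding the length of the arc by $1/(H_1+1)$; see~\cite[Chapter 1]{Mon2}. Adding these over the arcs of $E_n$, we obtain a trigonometric polynomial $\psi_n\ge1_{E_n}$ of degree at most $H_1$ and mean $d_n+O(M^{-1.09})$. Being non-negative, it has Fourier coefficients $O(1/M)$. For every $z$, the average over $a$ of $(\psi_n-1_{E_n})(a/Q+z)$ is $O(M^{-1.09})$, because $H_1<Q$ and $E_n$ consists of at most $\Pi$ arcs.

Write $\hat g(\zeta)=Y^{-1}\sum_yg(y)e^{2\pi i\zeta y}$. Parseval's identity in $a$ gives
\begin{equation}\label{parseval}
\frac1Q\sum_a|\langle f_{n,a}-d_n,g\rangle|\ll M^{-1.09}+\frac1M\Big(\sum_{j=1}^{H_1}|\hat g(j\omega_n)|^2\Big)^{1/2}.
\end{equation}

We count the pairs $(n,j)$, $1\le j\le H_1$, for which $j\omega_n$ lies in a given real interval of length $1/Y$, using Jarn\'ik's argument~\cite{Ja}. They satisfy $|j-A\theta^{-n}|\le M^{-4}$ for a fixed $A>0$. Between the extreme pairs, the function $A\theta^{-n}$ has second derivative at least $1/(2M^2)$. Hence the pairs are the vertices of a strictly convex polygonal line. Its edges are distinct integer vectors of total length $O(H_1)$, so there are $O(H_1^{2/3})$ of them.

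Since $0<j\omega_n\le M^{0.12}$, an arc of length $1/Y$ in $\RR/\ZZ$ contains $O(M^{0.87})$ of the points $j\omega_n$. The large sieve~\cite{Mon1} gives $\sum|\hat g(\zeta)|^2\le2$ over any $1/Y$-separated subset of $\RR/\ZZ$. Therefore $\sum_{n,j}|\hat g(j\omega_n)|^2\ll M^{0.87}$. By the Cauchy--Schwarz inequality, the sum of \eqref{parseval} over $n$ is $O(M^{-0.065})$. Markov's inequality now gives $\sum_n\kappa_n(g)\ll M^{0.945}$.
\endproof

\subsection{Aligned pairs}

Two indices $n<n'$ from distinct runs are \textit{aligned} in the window $J$ if there are positive integers $u\le H$ and $v\le2b^2H$ such that
$$
|u\theta^{n'-n}-v|\le M^{-3}\qquad\text{and}\qquad\|\Lambda(x_J)\|\le M^{-3/4},
$$
where
\begin{equation}\label{form}
\Lambda(x)=u(\lambda_{n'}x-\gamma_{n'})-v(\lambda_nx-\gamma_n).
\end{equation}

\begin{lemma}\label{lem_pair}
If $n<n'$ are not aligned in $J$, then there are $O(\tau^2Y/M)$ pairs consisting of a mark of $n$ and a mark of $n'$ at distance at most $M^\eta$.
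\end{lemma}

\proof
If $n$ and $n'$ lie in the same run, there are no such pairs, by Lemma~\ref{lem_col}(b). Otherwise, consider the $Y'\asymp Y/M$ consecutive integers $k$ for which $x_{n,k}$ is within distance $3$ of $J$. Each pair gives a different solution $k$ of
\begin{equation}\label{close}
\big\|\theta^{n'-n}(k+\gamma_n)-\gamma_{n'}\big\|\le M^{\eta-1}.
\end{equation}
If any two solutions differ by more than $H=\tau^{-2}$, we are done.

If not, there are positive integers $u\le H$ and $v\le2b^2H$ such that $\zeta=u\theta^{n'-n}-v$ satisfies $|\zeta|\le2M^{\eta-1}$. Every solution of \eqref{close} has $\|\Lambda(x_{n,k})\|\le M^{-0.97}$, and the numbers $\Lambda(x_{n,k})$ form an arithmetic progression with difference $\zeta$. If $|\zeta|Y'<M^{-0.8}$, it follows that $n$ and $n'$ are aligned. So $|\zeta|Y'\ge M^{-0.8}$, and the number of solutions is
$$
\ll\frac{M^{-0.97}}{|\zeta|}\,(|\zeta|Y'+1)\ll M^{-0.17}Y'\le\tau^2Y'.
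$$
\endproof

\subsection{The upper mean of the exceptional windows}

Suppose that for each type, each set $W$ of its indices and each choice of phases $(a_n)_{n\in W}$, we are given a list of at most $M^2$ functions $\{0,\dots,Y-1\}\to[-1,1]$. We call them the \textit{test functions} of $W$. They will be specified in Section~\ref{sec_test}. All that matters here is that they depend on the window only through the phases of $W$. Put $R_0=\lceil M^{0.99}\rceil$.

\begin{definition}
A window is \textbf{regular} if the following hold for every type.
\begin{itemize}
\item[(R1)] If $g$ is a test function of $W$, then there is no set of $\max(|W|,R_0)$ indices, all special for $g$, whose vectors are linearly independent modulo the span of $\{\vv_n:n\in W\}$.
\item[(R2)] There are at most $M^{0.6}$ aligned pairs.
\end{itemize}
The remaining windows are \textbf{exceptional}, and they form the family $\XXX$.
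\end{definition}

\begin{lemma}\label{lem_exc}
We have $U_B(\XXX)\le1/(10D)$.
\end{lemma}

\proof
For a positive integer $q$ let $\chi_q(z)=3(\sin\pi qz/(q\sin\pi z))^2$. This is a non-negative trigonometric polynomial of degree less than $q$ and mean $3/q$. It is at least $1$ when $\|z\|\le1/(2q)$, and $\sum_{a\bmod q}\chi_q(z-a/q)=3$.

\smallskip
\noindent\textit{Failure of (R1).} Fix a type, a set $W$ and a position in the list of test functions. Write $g_{\mathbf a}$ for the function in that position when the phases of $W$ are $\mathbf a=(a_n)$, padding short lists with the zero function. Let $R=\max(|W|,R_0)$. For a set $V$ of $R$ indices that is independent modulo $W$, define
$$
G_V(x)=\sum_{\mathbf a}\ \prod_{n\in W}\chi_Q\Big(z_n(x)-\frac{a_n}Q\Big)\prod_{n\in V}\ \sum_{a\text{ special for }n,\,g_{\mathbf a}}\chi_Q\Big(z_n(x)-\frac aQ\Big).
$$
If all indices of $V$ are special in $J$, then $G_V(x_J)\ge1$.

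Consider a frequency $\sum j_n\omega_n$ of $G_V$ in which $j_n\ne0$ for some $n\in V$. Then $\sum j_n\vv_n\ne0$. By Lemma~\ref{lem_rel} the frequency has modulus greater than $\omega_0e^{-D_0}>1/|B|$, where $\omega_0=\lambda_0/\Pi$. Such frequencies do not contribute to $\int G_V\Omega_{|B|}$. In this integral we may therefore replace the factor belonging to each $n\in V$ by its mean $3\kappa_n(g_{\mathbf a})$. Lemma~\ref{lem_sieve} then gives
$$
\sum_V\int G_V\,\Omega_{|B|}\le3^{|W|+R}\,\frac{M^{0.95R}}{R!}\le(27M^{-0.04})^R.
$$
Each $G_V$ involves at most $\min(N,2R)$ variables. There are at most $(eN/R)^R$ sets $W$ with a given value of $R$, and $eN/R\ll M^{0.01}$. By Lemma~\ref{lem_trig} and subadditivity, the windows failing (R1) have upper mean at most
$$
M^{15}\sum_{R\ge R_0}\big(O(M^{0.002+0.01-0.04})\big)^R\le M^{-R_0/50}.
$$

\smallskip
\noindent\textit{Failure of (R2).} In the definition of an aligned pair, $u$ and $v$ determine $e=n'-n$, since successive powers of $\theta$ differ by at least $1/M$. So there are $O(H^2)=O(M^{0.04})$ possible triples $(u,v,e)$. Suppose that (R2) fails. Then for some triple there is a set $V$ of $R_1=\lceil M^{1/2}\rceil$ indices with independent vectors, such that $n$ and $n+e$ are aligned by means of $u$ and $v$ for every $n\in V$. In case (ii) we have $u\alpha^e\ne v$, by Lemma~\ref{lem_col}(c).

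Let $\Lambda_n$ be the form \eqref{form} for the pair $n,n+e$. With $q=\lfloor M^{3/4}/2\rfloor$ put
$$
G(x)=\prod_{n\in V}\chi_q(\Lambda_n(x)),
$$
so that $G(x_J)\ge1$. The frequencies of $G$ have the form $\lambda_0(u\theta^e-v)\sum_{n\in V}j_n\theta^n$. By Lemma~\ref{lem_rel} they exceed $1/|B|$ in modulus unless all $j_n$ vanish. Hence $\int G\,\Omega_{|B|}=(3/q)^{R_1}$. We apply Lemma~\ref{lem_trig} and sum over types, triples and sets $V$. The windows failing (R2) have upper mean at most
$$
M^{13}\big(O(M^{0.001+1/2-3/4})\big)^{R_1}\le M^{-R_1/5}.
$$
The two bounds together are less than $1/(10M^{10})$.
\endproof

\section{Regular windows}\label{sec_reg}

We now cover the marks in a regular window by families of small weight. We first construct a polynomial of low degree whose smallness guarantees such a covering.

\subsection{A polynomial criterion}

Put $m_0=12c_0\log b$, which we assume is less than $1$. Call $m$ \textit{admissible} if $m=2^{-i}m_0$ for some integer $i\ge1$, and $m\ge M^{-\eta/5}$.

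Fix such an $m$. Let $K_0=1$, let $K_1$ be the least power of $b$ with $K_1\ge m^{-4}$, and let $K_{s+1}=K_s^4$ for $s\ge1$. Put $\rho_s=(K_s/K_{s+1})^{1/4}$, so that
$$
\rho_0\le m\qquad\text{and}\qquad\rho_s\le K_{s+1}^{-3/16}\quad(s\ge0).
$$
Let $\sigma\ge1$ be the largest integer with $K_\sigma\le M^\eta$, and write $K=K_\sigma$. Then $K>M^{\eta/4}$ and $2^\sigma\le2\sqrt{\log M}$. The $b$-adic intervals of length $K$ are called \textit{cells}. An index of a given type has at most one mark in each cell.

Let $\nu$ assign a non-negative integer to each unit interval of a cell. Put $F_0(y)=\nu(y)$. For a $b$-adic subinterval $I$ of length $K_{s+1}$ define
$$
F_{s+1}(I)=\rho_s^{-2}\Big(\frac{K_s}{K_{s+1}}\sum_{I'\subset I,\ |I'|=K_s}F_s(I')-\mu_s\Big)^2.
$$
Here $\mu_s$ is the expectation of $F_s$ when the $\nu(y)$ are independent Poisson variables of mean $m$. Finally, let $F(\nu)$ be the value of $F_\sigma$ on the whole cell.

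\begin{lemma}\label{lem_poly}
\begin{itemize}
\item[(a)] We have $\mu_{s+1}\le\rho_s$ for $0\le s<\sigma$.
\item[(b)] $F$ is a non-negative polynomial of degree $2^\sigma$. The moduli of its coefficients add up to at most $4^{2^\sigma}K$.
\item[(c)] Suppose that $F(\nu)<1$. Then one can attach families to the $b$-adic subintervals of the cell of lengths $K_1,\dots,K_\sigma$, so that every $y$ with $\nu(y)\ge1$ lies inside a member of one of them. The weight is at most $8\sqrt m$ for length $K_1$, and at most $2m^{4^{s-1}/2}$ for length $K_{s+1}$, $s\ge1$. These bounds add up to at most $12\sqrt m$.
\end{itemize}
\end{lemma}

\proof
(a) For independent copies $X_1,\dots,X_n$ of $X$ and $q\ge1$, the Marcinkiewicz--Zygmund inequality (see~\cite[Chapter 15]{BLM}) gives
$$
\Big\|\frac1n\sum(X_i-\EE X)\Big\|_{2q}^2\le\frac{Cq}n\,\|X\|_{2q}^2
$$
with $C\ge1$ absolute. Hence $\|F_{s+1}\|_q\le Cq\rho_s^2\|F_s\|_{2q}^2$. Also $\|F_0\|_q\le q$ for positive integers $q$. Iterating from $q=1$, we obtain
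$$
\mu_{s+1}\le\rho_s^2\,(C2^{s+1})^{2^{s+2}}.
$$
Since $\log(1/\rho_s)\ge\frac3{16}4^s\log b$, the last factor is at most $1/\rho_s$ when $b$ is large.

(b) Define $A_0=1$ and $A_{s+1}=4\rho_s^{-2}A_s^2$. As $\mu_s\le1$, the sum of the moduli of the coefficients of $F_s$ is at most $A_s$. Since $\rho_s^{-2}K_s^2\le K_{s+1}$, induction gives $4A_s\le4^{2^s}K_s$.

(c) Call an interval of length $K_s$ \textit{heavy} if $F_s\ge1$ on it. To each interval $I$ of length $K_{s+1}$ that is not heavy, attach its heavy subintervals of length $K_s$. Every $y$ with $\nu(y)\ge1$ is heavy and the cell is not, so $y$ is covered.

If $I$ is not heavy, the average of $F_s$ in $I$ is less than $\mu_s+\rho_s$. The attached family therefore has weight at most $K_{s+1}^\beta(\mu_s+\rho_s)$. For $s=0$ this is at most $8m^{1-4\beta}\le8\sqrt m$. For $s\ge1$, part (a) shows that it is at most
$$
2K_{s+1}^{\beta-3/64}\le2K_{s+1}^{-1/32}\le2m^{4^{s-1}/2}.
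$$
\endproof

\subsection{The test functions}\label{sec_test}

Put
$$
T_1=100T,\qquad L_0=\lfloor\log_2(1/\tau)\rfloor,\qquad L_1=\lceil\log^8M\rceil,\qquad L_2=2T_1L_1.
$$
For $0\le t\le m$ let $F^t(\nu)=\EE F(\nu+Z)$, where the coordinates of $Z$ are independent Poisson variables of mean $t$. Let $\Delta_y$ be the forward difference in the variable $\nu(y)$. Then
\begin{equation}\label{deriv}
\frac{\partial}{\partial t}F^t=\sum_y\Delta_yF^t,
\end{equation}
where $y$ runs over the cell.

We shall estimate polynomials in $\nu$ from a sparse sample. Expand a polynomial $G(\nu)$ in products of falling factorials $\nu(y)(\nu(y)-1)\cdots$, and multiply each product of total degree $i$ by $T_1^{\,i}$. Call the result $G^*$. If the $\nu'(y)$ are independent binomial variables with parameters $\nu(y)$ and $1/T_1$, then
\begin{equation}\label{unbiased}
\EE\,G^*(\nu')=G(\nu).
\end{equation}

For integer vectors with $0\le\nu\le L_2$ we have
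\begin{equation}\label{size}
|\Delta_yF^t(\nu)|,\quad|\Delta_y\Delta_{y'}F^t(\nu)|,\quad|(\Delta_yF^t)^*(\nu)|\ \le\ M^{2\eta}.
\end{equation}
Indeed, let $k=2^\sigma$. Passing from $F$ to $F^t$ multiplies the sum of the moduli of the coefficients by at most $(k+1)^k$, and each difference multiplies it by at most $2^k$. A monomial $G$ of degree at most $k$ has non-negative coefficients in falling factorials, so $0\le G^*(\nu)\le(T_1L_2)^k$. By Lemma~\ref{lem_poly}(b), all three quantities are at most $K\exp(O(k\log\log M))\le M^{2\eta}$.

The test functions of a set $W$ are the following.
\begin{itemize}
\item[(T1)] The function equal to $2^{\nu_W-L_0}$ where $\nu_W<L_0$, and to $0$ elsewhere.
\item[(T2)] For each admissible $m$, the indicator of the union of the cells on which $\max\nu_W>L_1$.
\item[(T3)] For each admissible $m$ and each $t\in[0,m]\cap M^{-1}\ZZ$, the function
$$
y\mapsto M^{-2\eta}(\Delta_yF^t)^*(\nu_W),
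$$
truncated to $[-1,1]$. Here $\nu_W$ is restricted to the cell containing $y$.
\end{itemize}
There are fewer than $M^2$ of them, and they are determined by the phases of $W$.

\subsection{Splitting into layers}

Fix a regular window and a type. Discard one index from each aligned pair. By (R2), at most $M^{0.6}$ indices are discarded. We begin with a crude bound for the number of indices that mark one unit interval.

\begin{lemma}\label{lem_crude}
For any set $S$ of indices and any admissible $m$, the proportion of cells on which $\max\nu_S>L_1$ is at most $\tau M^{2\eta}$.
\end{lemma}

\proof
Let $C$ be a set of at least $4R_0$ indices with independent vectors. We build $W\subseteq C$ one index at a time, starting from the empty set. As long as $|W|<|C|/4$, condition (R1) provides an index $n\in C\setminus W$ that is not special for the function $g$ in (T1). We add it to $W$. The quantity $\Theta=\langle2^{\min(\nu_W,L_0)},1\rangle$ then increases by
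$$
2^{L_0}\langle f_n,g\rangle\le d_n\Theta+2^{L_0}\tau/M\le\delta\Theta+1/M.
$$
Hence $\Theta=O(1)$ throughout. At the end $|W|\ge|C|/4$, and $\nu_W<L_0$ except on a proportion $O(\tau)$ of the unit intervals.

The set $S$ is a union of at most $T$ independent sets. Applying this procedure repeatedly to each, we split $S$ into $O(T\log M)$ sets $W$ as above and at most $4R_0T$ further indices. The latter mark a proportion $O(\tau T)$ of the unit intervals. So $\nu_S\ll L_0T\log M\ll\log^7M$, except on a proportion $O(\tau T\log M)$ of the unit intervals. A cell contains at most $M^\eta$ of them, and the lemma follows.
\endproof

The next lemma is the main step. Its proof uses the method of conditional expectations, going back to~\cite{ES}: a Poisson process is replaced, little by little, by actual marks.

\begin{lemma}\label{lem_layer}
Let $m$ be admissible, and let $S$ be a set of undiscarded indices with
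$$
M^{-\eta/5}\le\sum_{n\in S}d_n\le m.
$$
Then there is $S'\subseteq S$ with $|S'|\ge|S|/2$ and the following property. On all cells but a proportion $M^{-\eta/25}$, there is an integer vector $\nu\ge\nu_{S'}$ with $F(\nu)<1$.
\end{lemma}

\proof
By \eqref{dn} we have $|S|\ge M^{1-\eta}$. Let $W$ be any set of indices with $|W|\le2|S|/T_1$. By (R1), the vectors of the indices that are special for a given test function of $W$ span a space of dimension at most $|W|+\max(|W|,R_0)\le4|S|/T_1$. These indices form a union of at most $T$ independent sets. Therefore
\begin{equation}\label{few}
\text{each test function of $W$ has at most $|S|/25$ special indices.}
\end{equation}

\smallskip
\noindent\textit{Step 1: crowded cells.} Call a cell \textit{crowded} if $\max\nu_S>L_2$ on it. Let $g_0$ be the indicator of the union of the crowded cells. Form $W$ by keeping each element of $S$ independently with probability $1/T_1$. By Chernoff's bound, a given crowded cell has $\max\nu_W>L_1$ with probability at least $1-e^{-L_1/4}$. There are at most $Y$ cells. So for some $W$ with $|W|\le2|S|/T_1$, the function (T2) majorises $g_0$. By Lemma~\ref{lem_crude} this function has mean at most $\tau M^{2\eta}$. It follows from \eqref{few} that
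\begin{equation}\label{crowd}
\langle f_n+d_n,g_0\rangle\ll\tau M^{2\eta-1}
\end{equation}
for all but at most $|S|/25$ indices $n\in S$.

\smallskip
\noindent\textit{Step 2: the potential.} For $S'\subseteq S$ put $t=m-\sum_{n\in S'}d_n$ and
$$
\Psi(S')=\frac KY\sum_{\text{uncrowded cells}}F^t(\nu_{S'}).
$$
Then $\Psi(\emptyset)\le\mu_\sigma$. Define $g(y)=M^{-2\eta}\Delta_yF^t(\nu_{S'})$ on the uncrowded cells, and $g=0$ elsewhere.

Let $n\in S\setminus S'$. It has at most one mark in each cell, and it marks a proportion $O(K/M)$ of the cells. So \eqref{deriv}, \eqref{size} and Taylor's formula in $t$ give
\begin{equation}\label{incr}
\Psi(S'\cup\{n\})-\Psi(S')=KM^{2\eta}\langle f_n-d_n,g\rangle+O(M^{4\eta-2}).
\end{equation}
We claim that if $|S'|<|S|/2$, then some $n\in S\setminus S'$ satisfies
\begin{equation}\label{claim}
|\langle f_n-d_n,g\rangle|\ll\tau M^{2\eta-1}.
\end{equation}

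\smallskip
\noindent\textit{Step 3: proof of the claim.} Form a new set $W$ by keeping each element of $S'$ independently with probability $1/T_1$. Let $g_W$ be the test function (T3) of $W$, with $t$ rounded down to a multiple of $1/M$. For $n\in S\setminus S'$ put
$$
X_n=\langle f_n-d_n,(1-g_0)g_W\rangle.
$$
By \eqref{size}, the truncation in (T3) has no effect on uncrowded cells. Within one cell, the $\nu_W(y)$ are independent binomial variables. Hence \eqref{deriv}, \eqref{unbiased} and \eqref{size} give
$$
\EE X_n=\langle f_n-d_n,g\rangle+O(K/M^2).
$$

For $n'\in S'$, let $Yo_{n'}$ be the number of uncrowded cells marked by both $n$ and $n'$. Lemma~\ref{lem_pair} gives $o_{n'}\ll\tau^2/M$. An uncrowded cell has at most $KL_2$ marks from $S$, so $\sum_{n'}o_{n'}\ll KL_2/M$. Changing whether $n'$ belongs to $W$ alters $g_W$ only on the cells marked by $n'$. It therefore alters $X_n$ by $O(o_{n'}+K/M^2)$. The Efron--Stein inequality~\cite[Chapter 3]{BLM} bounds the variance by the sum of the squares of these changes:
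$$
\operatorname{Var}X_n\ll\frac{\tau^2KL_2}{M^2}+\frac{K^2}{M^3}\ll\tau^2M^{2\eta-2}.
$$
Thus $|X_n-\EE X_n|\le\tau M^{2\eta-1}$ with probability $1-O(M^{-2\eta})$. We can therefore fix $W$, with $|W|\le2|S|/T_1$, so that this holds for all but at most $|S|/25$ indices $n\in S\setminus S'$.

Exclude these indices, those that are special for $g_W$, and those that violate \eqref{crowd}. By \eqref{few}, at most $3|S|/25$ indices are excluded, so some $n\in S\setminus S'$ remains. For this index,
$$
|X_n|\le\tau/M+\langle f_n+d_n,g_0\rangle\ll\tau M^{2\eta-1},
$$
and \eqref{claim} follows.

\smallskip
\noindent\textit{Step 4: conclusion.} Starting from $S'=\emptyset$, add indices satisfying \eqref{claim} until $|S'|\ge|S|/2$. By \eqref{incr}, each of the $O(M)$ steps increases $\Psi$ by at most $O(\tau M^{5\eta-1})$. By Lemma~\ref{lem_poly}(a), at the end
$$
\Psi(S')\le\mu_\sigma+O(M^{-5\eta})\ll M^{-3\eta/64}.
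$$
By Markov's inequality and Lemma~\ref{lem_crude}, all cells but a proportion $M^{-\eta/25}$ satisfy $F^t(\nu_{S'})<1$. On such a cell, some value of $Z$ gives $F(\nu_{S'}+Z)<1$.
\endproof

\subsection{Proof of Theorem~\ref{level}}

The family $\XXX$ has the required upper mean by Lemma~\ref{lem_exc}. It covers all marks in exceptional windows.

Consider a regular window $J$ and a type of colour $r$. Starting with all undiscarded indices, we remove successive \textit{layers} $S'$ by Lemma~\ref{lem_layer}. After $j$ layers have been removed, at most $2^{-j}N$ indices remain. By \eqref{dn}, their values $d_n$ add up to at most
$$
m_{r,j}:=2^{-r-j}m_0.
$$
If their sum is less than $M^{-\eta/5}$, we stop. Otherwise $m_{r,j}$ is admissible, and we apply Lemma~\ref{lem_layer} with $m=m_{r,j}$ to obtain the next layer.

For each layer, on every cell where Lemma~\ref{lem_layer} provides a vector $\nu$, we use the families of Lemma~\ref{lem_poly}(c). The lengths of the intervals to which they are attached, and the bounds on their weights, depend only on $m_{r,j}$. Let $w'_h$ be the sum of the bounds at length $b^h$, over all $r\ge1$ and $j\ge0$ with $m_{r,j}$ admissible and over twelve types for each $r$. Then
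$$
\sum_hw'_h\le144\sum_{r\ge1}\sum_{j\ge0}\sqrt{m_{r,j}}\le\frac18,
$$
provided $c_0$ is small enough.

It remains to cover the cells omitted in Lemma~\ref{lem_layer}, the marks of discarded indices, and the marks of the indices left when we stopped. We attach all of these to $J$ itself. There are $O(\log M)$ types and $O(\log M)$ layers of each type. So these intervals have total length $O(YM^{-\eta/25}\log^2M)$, and their weight in $J$ is
$$
\ll Y^\beta M^{-\eta/25}\log^2M\ll M^{6\beta-\eta/25}\log^2M.
$$
This is less than $1/8$ for large $M$. We take $w_h=w'_h+1/8$ when $b^h=Y$, and $w_h=w_h'$ otherwise. \qed

\section{Applications}\label{sec_app}

\subsection{Proof of Theorems \ref{main} \& \ref{powers}}\label{sec_proof}

Let $\varphi_k(\xi)=\xi t_k$ for Theorem~\ref{main}, and $\varphi_k(\xi)=\xi^k$ for Theorem~\ref{powers}. Choose $b$ so large that also $1-\beta\ge s$. Let $M_0=M_0(b,c_0)$ be such that Theorem~\ref{level} holds for $M\ge M_0$, and put $M=\max(M_0,\lceil2/\eps\rceil)$. Then $e^{1/M}<1+\eps$. Let $I_0$ be a $b$-adic interval inside the given open interval.

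Let $j$ be large, and let $B\subset I_0$ be a $b$-adic interval of length $b^{D-j}$. Use the coordinate $x\in[0,b^D]$ given by $\xi=x_B+b^{-j}x$. Consider the integers $k$ with
\begin{equation}\label{range}
\frac{\delta}{4b}\le b^{-j}\varphi_k'(x_B)\le\frac\delta2.
\end{equation}
If there are none, we attach nothing on behalf of $B$. Otherwise they are consecutive, say $k_0,\dots,k_0+i_0$. Here $i_0$ is bounded in terms of $b$ and $M$, and $k_0\to\infty$ with $j$.

Put $\lambda_0=b^{-j}\varphi'_{k_0}(x_B)$ and $\vartheta=\varphi'_{k_0+1}(x_B)/\varphi'_{k_0}(x_B)\ge e^{1/M}$. We claim that, uniformly in $B$, $x$ and $0\le i\le i_0$,
\begin{equation}\label{linear}
\varphi_{k_0+i}(\xi)=\varphi_{k_0+i}(x_B)+\lambda_0\vartheta^ix+o(1)\qquad(j\to\infty).
\end{equation}
In the first case this follows from \eqref{slow}, because $i$ and $x$ are bounded. In the second case $\varphi'_{k+1}(x_B)/\varphi'_k(x_B)=x_B(1+1/k)$. Moreover $k=O(j)$ in \eqref{range}, so the quadratic term in Taylor's formula is $O(jb^{2D-j})$. Here the constants may depend on $M$ and $I_0$. This proves \eqref{linear}. We fix $j_0$ so large that the error in \eqref{linear} is at most $\delta/(8b^2)$ for $j\ge j_0$, and so that $b^{D-j_0}<|I_0|$.

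Let $\ell=\lfloor M\log\vartheta\rfloor$ and $\theta=\vartheta^{1/\ell}$, so that $1/M\le\log\theta\le2/M$. We apply Theorem~\ref{level} to $\lambda_n=\lambda_0\theta^n$, $0\le n\le\ell i_0$. The target for $n=\ell i$ is $\gamma_{k_0+i}-\varphi_{k_0+i}(x_B)$, and the other targets are arbitrary. We do this for all $j\ge j_0$ and all $B$, and transport the resulting families back to the variable $\xi$.

An interval of length $b^{-i}$ receives a family of weight at most $w_h$ from the level $j=i+h$. The total weight it receives is therefore at most $1/4$. Each $B$ also carries a family $\XXX$, lying a fixed number $D-\log_bY\le D$ of generations below it. Lemma~\ref{lem_cantor} provides a chain that avoids all these families. Let $\xi$ be its limit point.

Given a large $k$, choose $j$ with $\delta/(3b)<b^{-j}\varphi'_k(\xi)\le\delta/3$. Let $B$ be the member of the chain of length $b^{D-j}$. Since $\varphi_k'(x_B)/\varphi_k'(\xi)\to1$, condition \eqref{range} holds. By Theorem~\ref{level} and \eqref{linear},
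$$
\|\varphi_k(\xi)-\gamma_k\|\ge\frac{\delta}{4b^2}-\frac{\delta}{8b^2}=\frac{c_0}{8b^2M}\ge c\eps,
$$
where $c$ depends only on $s$. Thus the set $E$ in the theorem meets $I_0$.

Suppose finally that $\dim(E\cap I_0)<1-\beta$. Cover $E\cap I_0$ by intervals for which the sum of the $(1-\beta)$-th powers of the lengths is very small. Replace each of them by all the $b$-adic subintervals of $I_0$ that meet it and have the least $b$-adic length exceeding its own. The resulting family may be assumed to have weight at most $1/4$ in $I_0$, and we take it as $\AAA(I_0)$. The construction above then yields a point of $E\cap I_0$ outside the cover. This contradiction completes the proof. \qed

\subsection{A bound for all terms}

\begin{theorem}\label{uniform}
There are absolute constants $c,C>0$ with the following property. Let $0<\eps\le1$, and let $(t_k)_{k\ge1}$ be an $\eps$-lacunary sequence with
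$$
\Big|\frac{t_{k-1}t_{k+1}}{t_k^2}-1\Big|\le\exp(-C\eps^{-10})\qquad(k\ge2).
$$
Then for every real sequence $(\gamma_k)$ there is $\xi>0$ such that $\|\xi t_k-\gamma_k\|\ge c\eps$ for all $k\ge1$. If the $t_k$ are integers, their distance graph has chromatic number $O(1/\eps)$.
\end{theorem}

\proof
We repeat the argument of Section~\ref{sec_proof} with a fixed $b$. Choose $C$ so that the bound in the hypothesis is at most $b^{-2D}$. Since $i_0\ll M$, the error in \eqref{linear} is then $O(M^2b^{-D})$, which is at most $\delta/(8b^2)$, for every integer $j$. No lower bound on $j$ is needed, apart from the requirement that $B$ should fit inside $I_0$. Taking $I_0=[b^i,2b^i]$ with $i$ large ensures this for all $k\ge1$. The last assertion follows from Katznelson's colouring.
\endproof

\subsection{Proof of Theorem \ref{sharp}}

We may assume that $\eps<1/8$. Put $\theta=1+\eps$ and $t_k=\lfloor\theta^k\rfloor+r_k$, where the $r_k$ are independent and $r_k$ is uniform on $\{1,\dots,k\}$. Then $t_{k+1}/t_k\to\theta$. Almost surely every positive integer divides infinitely many $t_k$, which deals with rational $\xi$.

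Every irrational number lies in one of the countably many intervals
$$
I=[a/q-q^{-2},\ a/q+q^{-2}],\qquad\gcd(a,q)=1,\quad q\ge3/\eps.
$$
Fix such an interval and an integer $k_0\ge3q$. For $\xi\in I$, any $q$ consecutive multiples of $\xi$ lie, modulo one, within $1/q$ of the $q$ distinct points of a coset of $q^{-1}\ZZ$. So at least $4\eps q-3\ge3\eps q$ of them are within $2\eps$ of an integer. Hence $\|\xi t_k\|\le2\eps$ with probability at least $2\eps$, for every $k\ge k_0$.

Given $k_1>k_0$, choose $O(\theta^{k_1}/\eps)$ points of $I$ so that every point of $I$ is within $2\eps/(\theta^{k_1}+k_1)$ of one of them. The probability that one of the chosen points satisfies $\|\xi t_k\|>2\eps$ for all $k_0\le k\le k_1$ is
$$
O\big(\eps^{-1}\theta^{k_1}(1-2\eps)^{k_1-k_0}\big).
$$
This tends to $0$ as $k_1\to\infty$, because $\theta(1-2\eps)<1$. So almost surely every $\xi\in I$ satisfies $\|\xi t_k\|\le4\eps$ for some $k\ge k_0$. There are only countably many pairs $(I,k_0)$, and the theorem follows. \qed

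\medskip
\noindent{\bf Remark.} The proof of Theorem~\ref{main} depends on Lemma~\ref{lem_rel}, which splits the terms of one level into a small number of sets without near linear relations. A general lacunary sequence has no such property: a level may be proportional to $M,M+1,\dots,2M$. For such sequences our method gives nothing beyond Theorem PS.

\end{document}
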